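# Vanishing Cohomology of Lower Degree and the Optimal Size of Jordan Blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dimca and Saito proved that the Milnor cohomology of lower degree at a point is controlled by the vanishing cycles on the link of that point. We show that the part of the link lying on any one principal component suffices, and that the vanishing cycles may be taken relative to any factorization of the function. We deduce a bound for the Jordan blocks of the monodromy, and prove that it is attained for all numerical data. We also answer, in every dimension, their question on non-semisimple monodromy over a smooth ambient space.

## Introduction

Throughout, $A$ is $\mathbb Z$ or a field, and $X$ is a reduced complex analytic space of pure dimension $n+1\ge 2$ such that $A_X[n+1]$ is perverse. Locally complete intersections have this property. We consider a holomorphic function $f$ which vanishes identically on no irreducible component of $X$, and a point $x$ of $Y:=f^{-1}(0)$, around which $X$ is shrunk when necessary. The cohomology and the reduced cohomology of the Milnor fiber $F_y$ at $y\in Y$ are the stalk cohomology of the nearby and vanishing cycle complexes $\psi_fA$ and $\varphi_fA$. We write $T$ for the monodromy and $L_x$ for the link of $x$ in $Y$.

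The main theorem of Dimca and Saito ([7], Th. 0.1, for $A=\mathbb Q$) states that the restriction morphism
$$\widetilde H^j(F_x,A)\to \mathbf H^j(L_x,\varphi_fA)\tag{0.0}$$
is bijective for $j<n-1$ and injective for $j=n-1$. Maxim, Păunescu and Tibăr [14] and Saito [16] extended this to integral coefficients, and showed that the strata of dimension $<n-j-1$ can be discarded. All the components of $Y$ take part in these results, and so do the large strata along which $Y$ has normal crossings. Our first theorem shows that either can be avoided.

Suppose $f=h\circ g$, where $g:X\to W$ is a holomorphic map to a complex manifold and $h$ is a holomorphic function on $W$. Define the *relative vanishing cycle complex* as the cone of the base change morphism:
$$\varphi_{f/h}A:=\operatorname{Cone}(g^*\psi_hA\to\psi_fA).$$
For $g=f$ and $h=\mathrm{id}_{\mathbb C}$ this is $\varphi_fA$.

**0.1. Theorem.** (i) *Let $Z\subset Y$ be the zero set of $c$ holomorphic functions on $X$, with $x\in Z$. Then $\psi_fA|_Z\in{}^pD^{\ge n+1-c}$. Hence, for a closed analytic subset $S\subset Z$ of dimension $\le s$ and a small ball $B$ around $x$, the restriction morphism*
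$$H^j(F_x,A)\to\mathbf H^j(B\cap Z\setminus S,\ \psi_fA)$$
*is bijective for $j<n-c-s$ and injective for $j=n-c-s$. If $X$ is smooth, the same holds with $\widetilde H^j$ and $\varphi_f$ in place of $H^j$ and $\psi_f$.*

(ii) *For any factorization $f=h\circ g$ we have $\varphi_{f/h}A\in{}^pD^{\ge n}$. Hence*
$$\mathcal H^j(\varphi_{f/h}A)_x\to\mathbf H^j(L_x,\varphi_{f/h}A)$$
*is bijective for $j<n-1$ and injective for $j=n-1$. If $\dim\operatorname{supp}\varphi_{f/h}A\le s$, then the morphism $H^j(F_{h,g(x)},A)\to H^j(F_x,A)$ between the Milnor cohomology groups of $h$ and $f$ is bijective for $j<n-s$ and injective for $j=n-s$.*

Part (ii) with $h=\mathrm{id}$ gives back (0.0), and part (i) with $Z=Y$ corresponds to the refinement in [14], [16]. If $X$ is smooth, *any* irreducible component $Z$ of $(Y,x)$ has $c=1$. Thus (0.0) holds in the same range with $L_x$ replaced by $L_x\cap Z$. For $s=0$, part (ii) determines the cohomology of degree $n-1$ completely. This cannot be done from $\varphi_fA|_{L_x}$ in general, see (2.4).

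That one component should suffice was seen for homogeneous polynomials by Libgober [10] (for arrangements) and Maxim [13]. A local vanishing theorem with a hypothesis along one component is due to Dimca and Libgober ([5], Th. 5.1). Th. 3.1 of the same paper is a precursor of (ii). It compares the complements when $h$ defines a hyperplane arrangement and $g$ is transversal to it outside $x$.

**0.2. Corollary.** *Let $f=f_1^{a_1}\cdots f_m^{a_m}$ with $f_i(x)=0$ and $a_i>0$, and put $d=\gcd(a_1,\dots,a_m)$. Assume that at each $y\in Y$ outside a closed analytic subset of dimension $s\ge0$, the space $X$ is smooth and the $f_i$ vanishing at $y$ are part of a coordinate system. Then there are isomorphisms of $A[T]$-modules*
$$H^j(F_x,A)\cong A[T]/(T^d-1)\otimes_A\textstyle\bigwedge^jA^{m-1}\qquad(j<n-s).$$

For $s=0$, the inequality in [7], Th. 0.2 is therefore always an equality, with no assumption on rational homology manifolds, and the range is $j\le n-1$ for every eigenvalue. The case of smooth $X$ also follows from [11], and reduced divisors on isolated complete intersection singularities are treated in [5].

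Now let $A=\mathbb C$. Let $N$ be the logarithm of the unipotent part of $T$, and denote generalized eigenspaces by a subscript $\lambda$. Let $D=Y$ or, if $X$ is smooth, let $D$ be any nonempty union of irreducible components of $(Y,x)$. For $0\le m<n$, define $k_m=k_m(D,\lambda)$ as the least integer $e\ge0$ such that
$$\dim_x\{y\in D: N^e\,\widetilde H^m(F_y,\mathbb C)_\lambda\ne0\}<n-m.$$
Thus $k_m$ is the largest size of a Jordan block in degree $m$ at the general points of the $(n-m)$-dimensional strata of $D$. The point $x$ plays no role in it.

**0.3. Theorem.** *For $0\le j<n$, every Jordan block of $\widetilde H^j(F_x,\mathbb C)_\lambda$ has size at most*
$$\nu_j:=\min_{0\le m\le j+1}\,(m+k_m+\dots+k_j).$$
*If $X$ is smooth, $D=Y$ and $j\ge1$, this remains true with $k_0$ replaced by $0$. If $X$ is smooth and $\lambda=1$, the size is at most $\min_{1\le m\le j+1}(m-1+k_m+\dots+k_j)$.*

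The term $m=j+1$ is the monodromy theorem. The term $m=0$ already implies the bound $k_0+\dots+k_j$ of [7], Th. 0.4, where all nearby points are used. The other terms can be smaller than both: for $(k_0,\dots,k_4)=(0,2,2,0,0)$ they give $3$ instead of $4$. The next theorem shows that there is no further constraint.

**0.4. Theorem.** *Let $j\ge1$, and let $k_0,\dots,k_j$ be nonnegative integers, not all zero, with $k_0+\dots+k_m\le m+1$ for all $m\le j$. For every root of unity $\lambda$ of sufficiently large order, there is a polynomial function $f$ on a variety $X$ of dimension $j+2$ with the following properties.*

(a) *$X=\mathbb C^{j+2}$ if $k_0=0$, and $X$ is a hypersurface in $\mathbb C^{j+3}$ if $k_0=1$.*

(b) *$H^j(F_0,\mathbb C)_\lambda$ is a single Jordan block of size $k_0+\dots+k_j$.*

(c) *For $y\in Y\setminus\{0\}$, all Jordan blocks of $H^m(F_y,\mathbb C)_\lambda$ have size $k_m$. This space is zero if $k_m=0$ or $m>j$.*

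For an arbitrary sequence $(k_m)$, the theorem applies to the differences $\nu_m-\nu_{m-1}\le k_m$, where $\nu_{-1}=0$. So $\nu_j$ is the optimal bound valid for all eigenvalues, both on complete intersections and (with $k_0=0$) on manifolds. Taking products with an affine space shows this for every $n>j$. For instance, if the $\lambda$-part of the monodromy is semisimple at all points $y\neq x$, the largest possible size in degree $j\ge 1$ is $j+1$ in general and $j$ for smooth $X$. We do not determine the optimal bound for each individual eigenvalue of small order, see (4.6).

The appendix of [7] gives a function on a quadric cone whose monodromy in degree $n-1$ is not semisimple at the vertex, although the monodromy is semisimple elsewhere. Whether this can happen on a manifold was left open there (Remark A.4).

**0.5. Corollary.** *There is a germ $f$ on $(\mathbb C^{n+1},0)$ whose monodromy is not semisimple on $H^{n-1}(F_0,\mathbb C)$, but is semisimple on $H^\bullet(F_y,\mathbb C)$ for all $y\ne0$, if and only if $n\ge3$.*

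Sect. 1 contains a criterion for semi-perversity. Theorem (0.1) and Corollary (0.2) are proved in Sect. 2, and Theorem (0.3) in Sect. 3. The examples for Theorem (0.4) are constructed in Sect. 4. Corollary (0.5) is proved in the Appendix.

## 1. Semi-perversity and Monodromy

**1.1. Semi-perversity.** A constructible complex $K$ belongs to ${}^pD^{\ge a}$ if $\mathcal H^qi_S^!K=0$ for $q<a-\dim S$, for every stratum $S$ of a Whitney stratification adapted to $K$. By assumption $A_X\in{}^pD^{\ge n+1}$. We use the following standard facts, see [2], [9], [17]. Let $K\in{}^pD^{\ge a}$.

(1.1.1) The tensor product of $K$ with a local system of finite free $A$-modules is in ${}^pD^{\ge a}$. So is the direct image $\mathbf Rk_*K$ under an open inclusion with analytic complement, whenever it is constructible. The pull-back of $K$ to the product with an $r$-dimensional manifold is in ${}^pD^{\ge a+r}$.

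(1.1.2) If $Z$ is the zero set of $c$ holomorphic functions, then $K|_Z\in{}^pD^{\ge a-c}$.

(1.1.3) If $S$ is a closed analytic subset of dimension $\le s$, then $\mathcal H^q\mathbf R\Gamma_SK=0$ for $q<a-s$. In particular, $\mathcal H^qK=0$ for $q<a-\dim\operatorname{supp}K$.

For $c=1$, (1.1.2) follows from the triangle $\varphi K[-1]\to K|_Z\to\psi K$ and the perverse exactness of $\psi[-1]$ and $\varphi[-1]$. The general case follows by induction.

**1.2. Nearby cycles.** Put $U=X\setminus Y$, with the inclusion $k:U\to X$. Let $p:\widetilde U\to U$ be the pull-back of the universal covering of $\mathbb C^*$ by $f$. Then
$$\psi_fA=(\mathbf Rk_*p_*A_{\widetilde U})|_Y,$$
and we view this as a complex of sheaves of $A[T^{\pm1}]$-modules.

Call $P\in A[T]$ *admissible* if it is monic and $P(0)$ is a unit. For a complex $K$ of sheaves of $A[T^{\pm1}]$-modules, set
$$K^P=\operatorname{Cone}(P(T):K\to K)[-1].$$
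This is a triangulated functor commuting with direct and inverse images.

The stalks of $p_*A_{\widetilde U}$ are modules of two-sided sequences, on which $T$ acts by the shift. So $P(T)$ is surjective on this sheaf, and its kernel $L_P$ is a local system of free $A$-modules of rank $\deg P$. We get a form of the Wang sequence:
$$(\psi_fA)^P=(\mathbf Rk_*L_P)|_Y.\tag{1.2.1}$$
By (1.1.1), the complex $\mathbf Rk_*L_P$ is in ${}^pD^{\ge n+1}$.

**1.3. Lemma.** *Let $K$ be a complex of sheaves of $A[T^{\pm1}]$-modules which is bounded and constructible over $A$. If $K^P\in{}^pD^{\ge a}$ for every admissible $P$, then $K\in{}^pD^{\ge a}$.*

*Proof.* The assertion is local, so we may assume that there are finitely many strata. An automorphism of a finitely generated $A$-module is annihilated by an admissible polynomial. Indeed, take its characteristic polynomial on the free quotient, multiplied by a suitable $T^e-1$ if there is torsion.

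Hence some admissible $P$ annihilates all the sheaves $\mathcal H^qK$, and then $P(T)$ is nilpotent on $K$. Let $q$ be minimal with ${}^p\mathcal H^qK\ne0$. Then ${}^p\mathcal H^q(K^P)$ is the kernel of a nilpotent endomorphism of ${}^p\mathcal H^qK$, and is nonzero. So $q\ge a$. ∎

**1.4. Images of the powers of $N$.** Let $A=\mathbb C$, and take images in the category of perverse sheaves. For $e\ge0$ we have
$$\dim\operatorname{supp}N^e(\psi_f\mathbb C[n])\le n-e.\tag{1.4.1}$$
If $X$ is smooth, we have moreover
$$\dim\operatorname{supp}N^e(\varphi_{f,1}\mathbb C[n])\le n-e-1.\tag{1.4.2}$$
For smooth $X$, both are [6], Prop. 0.5.

Here is the reduction of (1.4.1) to that case. Choose a holomorphic function $u$ vanishing on $\operatorname{Sing}X$ and on no component of $X$. Let $k'$ be the inclusion of $U'=\{fu\ne0\}$. Then $k'_!\mathbb C[n+1]\to\mathbb C_X[n+1]$ is an epimorphism of perverse sheaves, since $\dim(X\setminus U')\le n$. So it is enough to treat $\psi_fk'_!\mathbb C$.

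Take a resolution $\rho:X'\to X$ which is an isomorphism over $U'$, such that $X'\setminus U'$ has simple normal crossings. Then $\psi_fk'_!\mathbb C=\mathbf R\rho_*K$, where $K$ is obtained from $\psi_{f\rho}\mathbb C$ by extension by zero across the components of $X'\setminus U'$ not contained in $\rho^{-1}(Y)$. By the smooth case, $N^e$ vanishes on $K$ outside an analytic subset of dimension $\le n-e$. Hence it vanishes on $\mathbf R\rho_*K$ outside the image of that subset.

## 2. Proofs of Theorem (0.1) and Corollary (0.2)

**2.1. Proof of Theorem (0.1)(i).** For admissible $P$, we have $(\psi_fA|_Z)^P=(\mathbf Rk_*L_P)|_Z$ by (1.2.1). We restrict here from $X$, where $Z$ is defined by $c$ equations. So this complex is in ${}^pD^{\ge n+1-c}$ by (1.1.2). Lemma (1.3) gives $\psi_fA|_Z\in{}^pD^{\ge n+1-c}$.

For small $B$ we have $\mathbf H^j(B\cap Z,\psi_fA)=H^j(F_x,A)$. By (1.1.3), the hypercohomology of $B\cap Z$ with supports in $S$ vanishes in degrees $\le n-c-s$. The assertion on the restriction morphism follows from the long exact sequence.

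Assume $X$ is smooth. The variation morphism fits into a distinguished triangle ([9], 8.6)
$$\mathbf R\Gamma_YA_X[1]\to\varphi_fA\to\psi_fA\xrightarrow{+1}.$$
For a stratum $S'\subset Y$, the complex $i_{S'}^!A_X$ is concentrated in degree $2(n+1-\dim S')$. This is at least $n+2-\dim S'$, because $\dim S'\le n$. So $\mathbf R\Gamma_YA_X[1]$, viewed on $X$, is in ${}^pD^{\ge n+1}$, and its restriction to $Z$ is in ${}^pD^{\ge n+1-c}$. Hence $\varphi_fA|_Z\in{}^pD^{\ge n+1-c}$, and we conclude as before. ∎

**2.2. Proof of Theorem (0.1)(ii).** Let $r=\dim W$. Let $k^W$ and $L_P^W$ be the objects of (1.2) for $h$, so that $L_P$ is the pull-back of $L_P^W$. Put $M=\mathbf Rk^W_*L^W_P$.

Since $X$ is locally contractible, the pull-back of $M$ to $X\times W$ is
$$\mathbf R(\mathrm{id}\times k^W)_*\,\mathrm{pr}_2^*L_P^W.$$
This belongs to ${}^pD^{\ge n+1+r}$ by (1.1.1). The graph of $g$ is locally defined by $r$ equations, so $g^*M\in{}^pD^{\ge n+1}$ by (1.1.2).

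The base change morphism $g^*M\to\mathbf Rk_*L_P$ is thus a morphism between objects of ${}^pD^{\ge n+1}$, and it is an isomorphism over $U$. Its cone is supported on $Y$ and lies in ${}^pD^{\ge n}$. By (1.2.1), applied to $f$ and to $h$, this cone is $(\varphi_{f/h}A)^P$. Lemma (1.3) now gives $\varphi_{f/h}A\in{}^pD^{\ge n}$.

The assertion on the link follows from (1.1.3) with $S=\{x\}$. If the support has dimension $\le s$, then $\mathcal H^j\varphi_{f/h}A=0$ for $j<n-s$ by (1.1.3). The last assertion follows from the long exact sequence of stalks. ∎

**2.3. Proof of Corollary (0.2).** Take $g=(f_1,\dots,f_m):X\to\mathbb C^m$ and $h=t_1^{a_1}\cdots t_m^{a_m}$. Let $y\in Y$ be outside the exceptional subset, and put $I=\{i:f_i(y)=0\}$. The local complements of $Y$ at $y$ and of $h^{-1}(0)$ at $g(y)$ are both homotopy equivalent to $(\mathbb C^*)^I$, by means of $(f_i)_{i\in I}$ and $(t_i)_{i\in I}$. So $g$ induces a homotopy equivalence of their infinite cyclic coverings, and $(\varphi_{f/h}A)_y=0$.

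By Theorem (0.1)(ii), it remains to describe the Milnor fiber of $h$ at the origin. It is a disjoint union of $d$ tori $(\mathbb C^*)^{m-1}$. The monodromy is a translation of order $d$ which permutes them cyclically. ∎

**2.4. Remarks.** (i) The group $H^{n-1}(F_x,\mathbb Q)$ is not determined by $\varphi_f\mathbb Q|_{L_x}$. Let $f$ on $\mathbb C^3$ define a plane sextic whose singularities are six ordinary cusps. Then $\varphi_f\mathbb Q|_{L_x}$ is the constant sheaf on six circles with stalk the Milnor cohomology of the cusp. By Zariski's classical example, $b_1(F_x)$ is $2$ or $0$ according as the cusps lie on a conic or not, see [4], Ch. 6.

(ii) The assertion on $\varphi_f$ in (0.1)(i) can fail for singular $X$. Take $X=\{ab=0\}\subset\mathbb C^3$ with coordinates $a,b,t$, and let $f=(a+b)t$ and $Z=\{t=0\}$. Then $F_0$ is disconnected, while $\varphi_fA$ vanishes on $Z\setminus\{0\}$.

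## 3. Proof of Theorem (0.3)

**3.1. The general bound.** The numbers $\nu_m$ satisfy
$$\nu_{-1}=0,\qquad \nu_m=\min(m+1,\ \nu_{m-1}+k_m).\tag{3.1.1}$$
Put $M=\varphi_{f,\lambda}\mathbb C[n]|_D$. It satisfies the support condition because $\varphi_f\mathbb C[n]$ does. It satisfies the cosupport condition by Theorem (0.1): use (ii) if $D=Y$, and (i) with $c=1$ if $X$ is smooth. So $M$ is perverse.

The morphisms $\psi_{f,\lambda}\mathbb C[n]\to\varphi_{f,\lambda}\mathbb C[n]\to M$ are epimorphisms of perverse sheaves, because their cones lie in ${}^pD^{\le-1}$. Hence the estimates of (1.4) hold for $M_e:=\operatorname{Im}(N^e:M\to M)$.

We show by induction that
$$\dim\operatorname{supp}M_{\nu_m}<n-m\qquad(-1\le m\le j).\tag{3.1.2}$$
This is clear for $m=-1$, and follows from (1.4.1) if $\nu_m=m+1$. Otherwise $\nu_m=e+k_m$ with $e=\nu_{m-1}$. Consider the exact sequence
$$0\to M'\to M\xrightarrow{N^e}M_e\to0.$$
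After removing an analytic subset of dimension $<n-m$, we may assume the following.

- $M_e=\mathcal G[n-m]$ for a local system $\mathcal G$ on a manifold of dimension $n-m$, by the inductive hypothesis.
- $\mathcal H^{m-n+1}M'=0$, since $M'$ is perverse.
- $N^{k_m}$ annihilates $\mathcal H^{m-n}M$, by the definition of $k_m$.

Then $\mathcal H^{m-n}M\to\mathcal G$ is surjective. So $N^{k_m}$ annihilates $\mathcal G$, and hence $M_e$. This proves (3.1.2).

For $m=j$ we get $\mathcal H^{j-n}M_{\nu_j}=0$ by (1.1.3). The action of $N^{\nu_j}$ on $(\mathcal H^{j-n}M)_x=\widetilde H^j(F_x,\mathbb C)_\lambda$ factors through the stalk of this sheaf, and therefore vanishes.

If $X$ is smooth and $\lambda=1$, then (1.4.2) allows us to replace $m+1$ by $m$ in (3.1.1). This gives the last bound of the theorem.

**3.2. Removal of $k_0$.** Assume $X$ is smooth and $j\ge1$. Let $a_i$ be the multiplicities of $f$ along the components $Y_i$ of $(Y,x)$.

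If $\lambda^{a_i}\ne1$ for some $i$, apply (3.1) with $D=Y_i$. We have $k_0(Y_i,\lambda)=0$ and $k_m(Y_i,\lambda)\le k_m(Y,\lambda)$ for all $m$, so the assertion follows.

Otherwise $f=f_1^d$ near $x$, where $d$ is the order of $\lambda$. Each $F_y$ consists of $d$ copies of the Milnor fiber of $f_1$, permuted cyclically by the monodromy. So $H^m(F_y,\mathbb C)_\lambda$ and $H^m(F_y,\mathbb C)_1$ are isomorphic $\mathbb C[N]$-modules for all $y$ and $m$. As $j\geq 1$, this reduces us to $\lambda=1$, where $k_0=0$ because $X\setminus Y$ is locally connected along $Y$. ∎

## 4. Functions with Prescribed Jordan Blocks

Fix $k_0,\dots,k_j$ as in Theorem (0.4). Then $\nu_m=k_0+\dots+k_m$. We construct a birational morphism $\pi:\Omega\to X$ from a product of punctured lines, and a function $f$ on $X$ such that the $\lambda$-part of the nearby cycles can be computed on $\Omega$.

**4.1. A monomial map.** Since $\nu_m\le m+1$, we can choose inductively disjoint subsets $I_m\subset\{0,\dots,m\}$ with $|I_m|=k_m$, such that $m\in I_m$ whenever $k_m>0$. Put $J_m=I_0\cup\dots\cup I_m$ and $I=J_j$. In variables $z_0,\dots,z_j$, define $q_m=\prod_{i\in I_m}z_i$ and
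$$t_l=\begin{cases}q_lq_{l+1}\cdots q_j&\text{if }k_l>0,\\ z_l\,q_{l+1}\cdots q_j&\text{if }k_l=0.\end{cases}$$

The map $z\mapsto t$ is an automorphism of the torus $(\mathbb C^*)^{j+1}$. Indeed, by descending induction on $l$, we recover all the $q_l$, and all the $z_l$ with $k_l=0$, as Laurent monomials in $t$. If $k_l>0$, the elements $i\ne l$ of $I_l$ have $k_i=0$, so $z_l$ is recovered from $q_l$.

Set
$$\Omega_0=(\mathbb C\setminus\{1\})^{I}\times(\mathbb C\setminus\{0,1\})^{\{0,\dots,j\}\setminus I},$$
and let $\pi_0:\Omega_0\to\mathbb C^{j+1}$ be given by $t$. For nonempty $J\subset I$, put
$$E_J=\{\textstyle\prod_{i\in J}z_i=0\}\subset(\mathbb C\setminus\{1\})^J.$$
Let $E\subset\Omega_0$ be the inverse image of $E_I$. Its complement is $U_0=(\mathbb C\setminus\{0,1\})^{j+1}$.

Let $z\in E$, and let $m$ be the largest index with $q_m(z)=0$. Then $k_m>0$, and $t_l(z)=0$ if and only if $l\le m$. The monomials $t_{m+1},\dots,t_j$ do not involve the $z_i$ with $i\in J_m$. So the fiber of $\pi_0|_E$ through $z$ is
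$$E_{I_m}\times(\mathbb C\setminus\{1\})^{J_m\setminus I_m}\times V_{m,\tau},\tag{4.1.1}$$
where $\tau=(t_l(z))_{l>m}\in(\mathbb C^*)^{j-m}$ and
$$V_{m,\tau}=\{z'\in\Omega_0: z'_i=0\ (i\in J_m),\ \ t_l(z')=\tau_l\ (l>m)\}.$$
This is a closed subvariety of $\Omega_0$, and it is open in a coset of a subtorus in the variables $z_i$, $i\notin J_m$. It is smooth and affine of dimension $m+1-\nu_m$.

**4.2. The space $X$.** Let $\mathcal P_e$ be the space of polynomials of degree $\le e$ in a variable $\xi$. We define $X$ and a morphism $\pi_1:\mathbb C^{j+1}\times\mathbb C\to X$.

If $k_0=0$, let $X=\mathbb C^2\times\mathcal P_{j-1}$, put $p=t_2+t_3\xi+\dots+t_j\xi^{j-2}$, and set
$$\pi_1(t,w)=\bigl(t_0,\ w,\ (t_0\xi-w)p+t_1\bigr).$$
If $k_0=1$, let $X$ be the irreducible hypersurface
$$\{(u,w,\textstyle\sum_iB_i\xi^i)\in\mathbb C^2\times\mathcal P_j:\ \sum_iB_iw^iu^{j-i}=0\},$$
put $p=t_1+t_2\xi+\dots+t_j\xi^{j-1}$, and set
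$$\pi_1(t,w)=\bigl(t_0,\ w,\ (t_0\xi-w)p\bigr).$$
For $j=1$, the latter $X$ is the quadric cone used in [7].

In both cases $\dim X=j+2$, and we denote the first two coordinates on $X$ by $u,w$. By Euclidean division, $\pi_1$ maps $\{t_0\ne0\}$ isomorphically onto $\{u\ne0\}$.

Put $\Omega=\Omega_0\times\mathbb C$ and $\pi=\pi_1\circ(\pi_0\times\mathrm{id})$. On $E$ we have $t_0=0$, and also $t_1=0$ if $k_0=0$. So $\pi$ is given by $(0,w,-wp)$ on $E\times\mathbb C$. We obtain the following.

(4.2.1) The morphism $\pi$ identifies $U_0\times\mathbb C$ with an open subset $U\subset X$, and maps $E\times\mathbb C$ into $X\setminus U$.

(4.2.2) We have $\pi^{-1}(0)=E\times\{0\}$. For $y\in X\setminus U$ with $y\ne0$, the fiber $\pi^{-1}(y)$ is empty, or is the product of a fiber (4.1.1) with one point $w\ne0$.

Inside $\{u\neq0\}$, the complement of $U$ is the zero set of a polynomial in $t$. Multiplying it by a high power of $u$, we get a regular function $f_0$ on $X$ with $U=\{f_0\ne0\}$.

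**4.3. The function $f$.** By the theorems of Nagata and Hironaka, $\pi$ extends to a proper morphism $\bar\pi:\bar\Omega\to X$, where $\bar\Omega$ is smooth, $\Omega$ is a dense open subset, and $\bar\Omega\setminus U$ is a divisor with simple normal crossings. We have $\bar\pi^{-1}(U)=U$, and $\bar\Omega\setminus\Omega$ is a divisor because $\Omega$ is affine.

For integer vectors $\alpha,\beta$, consider the unit on $\Omega_0$
$$\gamma_{\alpha,\beta}=\prod_{i\notin I}z_i^{\alpha_i}\prod_{i=0}^j(1-z_i)^{\beta_i}.$$
For each component $G$ of $\bar\Omega\setminus\Omega$, the linear form
$$(\alpha,\beta)\mapsto\operatorname{ord}_G\gamma_{\alpha,\beta}\tag{4.3.1}$$
is nonzero. Indeed, the coordinate ring of $\Omega$ is generated by $w$ and these units, and $\operatorname{ord}_Gw\ge0$ since $w$ is regular on $X$. If (4.3.1) vanished, the valuation $\operatorname{ord}_G$ would have a center in $\Omega$, whereas its center on $\bar\Omega$ is $G$.

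For the same reason, (4.3.1) is nonzero for each boundary component $G$ of a normal crossing compactification of $V_{m,\tau}$. These compactifications can be chosen so that only finitely many linear forms occur as $m$ and $\tau$ vary. To see this, choose a compactification over the generic point of an irreducible set of parameters $\tau$, spread it out over a dense open subset, and use noetherian induction.

Add the coordinates $\beta_i$ to this finite list of nonzero linear forms. Fix $(\alpha,\beta)$ at which none of them vanishes. Let $\lambda$ be any root of unity whose order $d$ exceeds the absolute values of all these forms at $(\alpha,\beta)$. Put
$$f=f_0^{\,d\ell}\,\gamma_{\alpha,\beta}.$$
For $\ell\gg0$, this is a regular function on $X$ with zero set $Y=X\setminus U$.

As $f_0$ is a unit on $U$, we have, up to a constant factor,
$$f\circ\pi=\prod_{i=0}^jz_i^{a_i}(1-z_i)^{b_i}.$$
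For $i\in I$, the exponent $a_i$ is divisible by $d$, and it is positive by (4.2.1). By the choice of $d$,
$$\lambda^{b_i}\ne1\ \text{ for all }i,\qquad \lambda^{\operatorname{ord}_Gf}\ne1\ \text{ for all components }G\text{ of }\bar\Omega\setminus\Omega.\tag{4.3.2}$$

**4.4. Reduction to the fibers of $\pi$.** We describe the nearby cycles by a local system over a ring of Laurent polynomials, following [15], [3]. The vanishing along a nonresonant boundary is used as in [8].

Let $R$ be the localization of $\mathbb C[T^{\pm1}]$ at $(T-\lambda)$, with maximal ideal $\mathfrak m$. Let $\mathcal L$ be the pull-back by $f:U\to\mathbb C^*$ of the rank one local system of free $R$-modules with monodromy $T^{-1}$. If $T_F$ is the monodromy of $H^q(F_y,\mathbb C)$, then $T_F\otimes T^{-1}-1$ is injective on $H^q(F_y,\mathbb C)\otimes_{\mathbb C}R$, with cokernel $H^q(F_y,\mathbb C)_\lambda$. So the Milnor fibration gives isomorphisms of $R$-modules
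$$H^q(F_y,\mathbb C)_\lambda\cong(R^{q+1}k_*\mathcal L)_y\qquad(y\in Y).$$

By (4.3.2), the local monodromy of $\mathcal L$ around each component of $\bar\Omega\setminus\Omega$ differs from $1$ by a unit of $R$. Hence the direct image of $\mathcal L$ to $\bar\Omega$ has zero stalks on $\bar\Omega\setminus\Omega$. Proper base change yields
$$H^q(F_y,\mathbb C)_\lambda\cong\mathbf H_c^{q+1}(\pi^{-1}(y),K),\tag{4.4.1}$$
where $K$ is the derived direct image of $\mathcal L$ under $U\to\Omega$.

The complex $K$ is the pull-back from $\Omega_0$ of an external product $K_0\boxtimes\dots\boxtimes K_j$ over $R$. To describe the factors, let $\mathcal L_i$ be the local system on $\mathbb C\setminus\{0,1\}$ associated in the same way with $z^{a_i}(1-z)^{b_i}$. For $i\notin I$ we have $K_i=\mathcal L_i$. For $i\in I$, the complex $K_i$ is the derived direct image of $\mathcal L_i$ to $\mathbb C\setminus\{1\}$.

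**4.5. Proof of Theorem (0.4).** We use the following fact repeatedly. A bounded complex with finitely generated cohomology over $R$, whose derived reduction modulo $\mathfrak m$ is concentrated in one degree, is a free module placed in that degree.

Let $L_i=\mathcal L_i/\mathfrak m\mathcal L_i$. It has nontrivial monodromy around $1$ by (4.3.2). So $H^\bullet_c(\mathbb C\setminus\{0,1\},L_i)$ is one-dimensional and lies in degree $1$, and
$$\mathbf R\Gamma_c(\mathbb C\setminus\{0,1\},\mathcal L_i)\cong R[-1]\qquad(0\le i\le j).\tag{4.5.1}$$

Let $i\in I$. Then $L_i$ extends to a nontrivial local system on $\mathbb C\setminus\{1\}$, whose cohomology with compact supports vanishes. The reduction of $K_i$ has this extension as $\mathcal H^0$, and a one-dimensional skyscraper sheaf at $0$ as $\mathcal H^1$. Hence
$$\mathbf R\Gamma_c(\mathbb C\setminus\{1\},K_i)\cong R[-1]\qquad(i\in I).\tag{4.5.2}$$
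The stalk of $K_i$ at $0$ is $(R/(T^{a_i}-1))[-1]=(R/\mathfrak m)[-1]$. So the natural morphism from (4.5.1) to (4.5.2) is multiplication by a generator of $\mathfrak m$.

For nonempty $J\subset I$, the complex $\mathbf R\Gamma_c(E_J,\boxtimes_{i\in J}K_i)$ is the cone of the tensor product of these morphisms over $i\in J$, by the Künneth formula. Thus
$$\mathbf R\Gamma_c(E_J,\boxtimes_{i\in J}K_i)\cong(R/\mathfrak m^{|J|})[-|J|].\tag{4.5.3}$$

At the origin, the fiber is $E_I\times(\mathbb C\setminus\{0,1\})^{j+1-|I|}$, where $|I|=\nu_j$. By (4.5.1) and (4.5.3),
$$\mathbf R\Gamma_c(\pi^{-1}(0),K)\cong(R/\mathfrak m^{\nu_j})[-j-1].$$
By (4.4.1) we get $H^j(F_0,\mathbb C)_\lambda\cong R/\mathfrak m^{\nu_j}$. This is (b).

Let $y\in Y\setminus\{0\}$. If $\pi^{-1}(y)$ is empty, then $H^\bullet(F_y,\mathbb C)_\lambda=0$. Otherwise the fiber has the form (4.1.1). Consider the local system $\boxtimes_{i\notin J_m}L_i$ on $V=V_{m,\tau}$. Its monodromy around a boundary component $G$ is $\lambda^{-\operatorname{ord}_G\gamma_{\alpha,\beta}}$, which is not $1$ by the choice of $d$. So its cohomology agrees with its cohomology with compact supports. Since $V$ is smooth and affine, both are concentrated in degree $\dim V=m+1-\nu_m$. Therefore
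$$\mathbf R\Gamma_c(V,\boxtimes_{i\notin J_m}\mathcal L_i)\cong R^{\oplus\rho}[-(m+1-\nu_m)]$$
for some $\rho\ge0$. Combining this with (4.5.2) and (4.5.3), we obtain
$$\mathbf R\Gamma_c(\pi^{-1}(y),K)\cong(R/\mathfrak m^{k_m})^{\oplus\rho}[-m-1].$$
By (4.4.1), $H^\bullet(F_y,\mathbb C)_\lambda$ is concentrated in degree $m$, and all its Jordan blocks have size $k_m$. This is (c), and (a) holds by construction. ∎

**4.6. Remark.** Take $k_0=0$ and $d$ a large prime above, and consider $f+z^d$, where $z$ is a new variable. By the Thom–Sebastiani theorem [12], its unipotent vanishing cohomology is the sum of the $\lambda'$-parts for $f$ over the primitive $d$-th roots of unity $\lambda'$, with the degree raised by $1$. These parts are Galois conjugate. So the bound for $\lambda=1$ in Theorem (0.3) is attained whenever $k_1=0$. We have not proved its optimality for all sequences with $k_1=1$, nor that of $\nu_j$ for a prescribed $\lambda\ne1$ of small order.

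## Appendix

We prove Corollary (0.5). For $n=1$, the monodromy on $H^0$ has finite order. For $n=2$, the hypothesis gives $k_1\le1$ for every $\lambda$. By Theorem (0.3), the Jordan blocks in degree $1$ then have size at most $1$.

It remains to give an example for $n=3$, since adding squares of new variables yields examples for all $n>3$ by [12]. Ours is suggested by the one on the quadric cone in [7]. With coordinates $x,y,z,w$ on $\mathbb C^4$, put
$$P=(x^2+y^3)(x^3+y^2),\qquad f=P(x,y)+(xw-yz)^2.$$

**A.1. Points other than the origin.** At a critical point of $f$ with $(x,y)\ne0$, we would have $xw-yz=0$ and then $dP=0$. So the critical locus near the origin is the plane $x=y=0$.

Consider a point of this plane other than the origin. By symmetry we may assume $w\ne0$ there. In the coordinates $\zeta=z/w$, $\xi=x-\zeta y$, $y$, $w$, we have
$$f=w^2\xi^2+P(\xi+\zeta y,\,y).$$
The value of $\partial f/\partial\xi$ at $\xi=0$ is divisible by $\zeta y^3$. Hence so is the critical point of $f$ as a function of $\xi$. The Morse lemma with parameters gives
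$$f=\xi'^2+y^4(e\,\zeta^2+y),\qquad e\equiv1\pmod y.$$
Thus $f$ is equivalent to $\xi^2+y^4$ if $\zeta\ne0$ at the point, and to $\xi^2+y^4\zeta^2+y^5$ if $\zeta=0$. Both are weighted homogeneous, so the monodromy has finite order.

**A.2. The origin.** Put $Q=P(x,y)+s^2$ on $\mathbb C^3$, and $r=(|x|^2+|y|^2)^{1/2}$. For $0<\delta\ll\varepsilon\ll\eta\ll1$, let
$$B^*=\{r<\varepsilon,\ |z|^2+|w|^2<\eta^2,\ 0<|f|<\delta\},\qquad B'=\{r<\varepsilon,\ 0<|Q|<\delta\}.$$
The Milnor cohomology groups of $f$ and $Q$ at the origins are the inductive limits of the cohomology groups of the infinite cyclic coverings of these sets.

The map $(x,y,z,w)\mapsto(x,y,xw-yz)$ pulls $Q$ back to $f$. It makes $B^*$ a disk bundle over $B'\setminus C$, where $C=B'\cap\{|s|\ge\eta r\}$.

On $B'\cap\{|s|>\eta r/2\}$ the function $P/s^2$ is small, since $P=O(r^4)$. Put $\sigma=s(1+P/s^2)^{1/2}$, so that $Q=\sigma^2$. The coordinates $(x/s,y/s,\sigma)$ identify this open set with the product of the ball of radius $2/\eta$ in $\mathbb C^2$ and a punctured disk. They identify $C$ with the product of the closed ball of radius $1/\eta$ and the same punctured disk.

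By excision, the infinite cyclic covering of the pair $(B',B'\setminus C)$ has no cohomology in degrees $<4$. Passing to the limit, we get an isomorphism compatible with the monodromy
$$H^2(F_{f,0},\mathbb C)\cong H^2(F_{Q,0},\mathbb C).$$
The right-hand side is $H^1(F_{P,0},\mathbb C)$, with the monodromy multiplied by $-1$. A'Campo [1] showed that the monodromy of $P$ has infinite order. Its eigenvalues are roots of unity, so it is not semisimple. This completes the proof of Corollary (0.5). ∎

## References

[1] N. A'Campo, Sur la monodromie des singularités isolées d'hypersurfaces complexes, Invent. Math. 20 (1973), 147–169.

[2] A. Beilinson, J. Bernstein and P. Deligne, Faisceaux pervers, Astérisque 100 (1982).

[3] N. Budur, Bernstein–Sato ideals and local systems, Ann. Inst. Fourier 65 (2015), 549–603.

[4] A. Dimca, Singularities and Topology of Hypersurfaces, Springer, New York, 1992.

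[5] A. Dimca and A. Libgober, Local topology of reducible divisors, arXiv:math/0303215.

[6] A. Dimca and M. Saito, Monodromy at infinity and the weights of cohomology, Compos. Math. 138 (2003), 55–71.

[7] A. Dimca and M. Saito, Some consequences of perversity of vanishing cycles, Ann. Inst. Fourier 54 (2004), 1769–1792.

[8] H. Esnault and E. Viehweg, Logarithmic de Rham complexes and vanishing theorems, Invent. Math. 86 (1986), 161–194.

[9] M. Kashiwara and P. Schapira, Sheaves on Manifolds, Springer, Berlin, 1990.

[10] A. Libgober, Eigenvalues for the monodromy of the Milnor fibers of arrangements, in Trends in Singularities, Birkhäuser, Basel, 2002, pp. 141–150.

[11] A. Libgober, Isolated non-normal crossings, arXiv:math/0211264.

[12] D. Massey, The Sebastiani–Thom isomorphism in the derived category, Compos. Math. 125 (2001), 353–362.

[13] L. Maxim, Intersection homology and Alexander modules of hypersurface complements, Comment. Math. Helv. 81 (2006), 123–155.

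[14] L. Maxim, L. Păunescu and M. Tibăr, The vanishing cohomology of non-isolated hypersurface singularities, arXiv:2007.07064.

[15] C. Sabbah, Modules d'Alexander et D-modules, Duke Math. J. 60 (1990), 729–814.

[16] M. Saito, Lowest non-zero vanishing cohomology of holomorphic functions, arXiv:2008.10529.

[17] J. Schürmann, Topology of Singular Spaces and Constructible Sheaves, Birkhäuser, Basel, 2003.
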